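# Sharp Wigner–Weyl sums at the energy surface: optimal Airy asymptotics and failure of pointwise universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanin and Zelditch proved that the Wigner function of the spectral projector of the isotropic harmonic oscillator has an integrated Airy profile at the energy surface. They conjectured that this profile is universal. We prove universality in mean square for general Hamiltonians in every dimension $d$. For strongly convex energy surfaces we find the optimal error in every $L^q$, $2\le q\le\infty$. The law holds uniformly when $d=1$, but it can fail pointwise in every dimension $d\ge2$. We compute the correction produced by periodic orbits whose linearized Poincaré map is $-I$. We also show that the later Hanin–Zelditch conjecture on sharp windows of width $h$ is false pointwise, and that its leading term is correct in mean square when periodic orbits have measure zero.

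## 1. Introduction

Let $p\in C^\infty(\mathbb R^{2d};\mathbb R)$ tend to $+\infty$ at infinity. We make the standard assumption that $m_0=1+p-\min p$ is an order function and that $p\in S(m_0)$. Here $S(m)$ is the class of functions all of whose derivatives are $O(m)$. The assumption covers $p=\frac12|\xi|^2+V(x)$ whenever $V\to\infty$ has bounded derivatives of all orders $\ge2$.

Let $P=\mathrm{Op}_h(p)$ be the Weyl quantization. Let $E$ be a regular value of $p$, and put $\Sigma=\{p=E\}$. Write $X$ for the Hamilton field, $\Phi^t$ for its flow, and $\sigma(F)$ for the Weyl symbol of an operator $F$. Set
$$\varepsilon=h^{1/3},\qquad \kappa=p''(X,X),\qquad W_{h,a}=\sigma\big(1_{P\le E+ah}\big).$$
Then $(2\pi h)^{-d}W_{h,a}$ is the sum of the Wigner functions of all eigenstates of energy at most $E+ah$. For $\kappa\neq0$ define
$$\mathcal A_\kappa(u)=\frac12-\frac1\pi\int_0^\infty\sin\Big(u\tau+\frac{\kappa\tau^3}{24}\Big)\frac{d\tau}{\tau}.$$
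For $\kappa>0$ this equals $\int_{2u\kappa^{-1/3}}^\infty\mathrm{Ai}(s)\,ds$.

Fix $C_0>0$. For $z\in\Sigma$, the error in the Airy law is
$$\mathcal E_h(z,v)=W_{h,a}(z+\varepsilon^2v)-\mathcal A_{\kappa(z)}\big(dp_z(v)-a\varepsilon\big),\qquad \mathcal E_h^*(z)=\sup_{|v|\le C_0}|\mathcal E_h(z,v)|.$$

### Previous results

- For $p=\frac12(|x|^2+|\xi|^2)$, Hanin and Zelditch [HZ2, Theorems 1.5 and 1.9] obtained the Airy law for sharp windows of width $h^{2/3}$ and $1$. The error is $O(h^{1/3-\delta})$ for bounded $v$. Their proof uses the fact that the spectrum is an arithmetic progression.
- In [HZ3] they treated strictly convex Schrödinger Hamiltonians, for *smoothed* windows of width $h$. They conjectured that sharp windows of width $h$ have the same Airy asymptotics, of size $h^{1/3}$ in our normalization. They noted that Tauberian theorems do not apply, because Wigner functions change sign.
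- The law was derived formally in [BZ, BW] for $d=1$, and in [DLMS] for general potentials in all dimensions.
- Macroscopic strong convergence of $W_{h,0}$ to $1_{p\le E}$ is proved in [La, CLS]. Edge universality for the kernel of the projector in configuration space is proved in [DL].

I know of no earlier rigorous result on the phase-space interface of sharp sums for general Hamiltonians.

### New results

Theorems 1 and 2 are uniform in $|a|\le C_0/\varepsilon$. By taking differences, they also cover sharp windows of width $h^{2/3}$ and $h$. The first theorem needs no convexity.

**Theorem 1.** *Let $K\subset\Sigma$ be compact, with $\kappa\ne0$ on $K$.*

*(a) $\displaystyle\int_K\int_{|v|\le C_0}|\mathcal E_h(z,v)|^2\,dv\,dS(z)\le Ch^{1/3}$.*

*(b) If $d=1$, $z\in K$, and $\Sigma\cap(2z-\Sigma)$ has length zero, then $\mathcal E_h^*(z)\to0$.*

Let $\Sigma_+$ be the set of $z\in\Sigma$ such that $p''(z)$ is positive definite on $T_z\Sigma$ and $\Sigma\cap(2z-\Sigma)=\{z\}$. If $\{p\le E\}$ is convex with positively curved boundary, then $\Sigma_+=\Sigma$. Put
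$$\gamma(q)=\frac{2-d}{3}+\frac{2(d-1)}{3q}.$$

**Theorem 2.** *Let $K\subset\Sigma_+$ be compact and let $2\le q\le\infty$.*

*(a) $\|\mathcal E_h^*\|_{L^q(K)}\le Ch^{\gamma(q)}$.*

*(b) This is optimal for every $d$ and $q$. There is a strongly convex $p$, with $\Sigma$ a round sphere, such that $\|\mathcal E_h(\cdot,0)\|_{L^q(\Sigma)}\ge ch^{\gamma(q)}$ for $a=0$ along a sequence $h\to0$.*

*(c) If the periodic points in $K$ have measure zero, then $\|\mathcal E^*_h\|_{L^2(K)}=o(h^{1/3})$. In particular, for fixed $a_1<a_2$ and $v$, the following holds in $L^2(K)$:*
$$(W_{h,a_2}-W_{h,a_1})(z+\varepsilon^2v)=2(a_2-a_1)(h/\kappa)^{1/3}\,\mathrm{Ai}\big(2\kappa^{-1/3}dp_z(v)\big)+o(h^{1/3}).$$

So the Airy law is universal in $L^q$ exactly when $\gamma(q)>0$. This means all $q\le\infty$ if $d=1$, all $q<\infty$ if $d=2$, and $q<2(d-1)/(d-2)$ if $d\ge3$.

For the isotropic oscillator, $\mathcal E_h^*$ is constant on $\Sigma$ by symmetry. The case $q=2$ therefore recovers the two theorems of [HZ2] for bounded $v$, with error $O(h^{1/3})$.

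Now let $d\ge2$. Call $z\in\Sigma$ *resonant* if, for some $T>0$, we have $\Phi^Tz=z$ and $d\Phi^T$ induces $\pm I$ on $T_z\Sigma/\mathbb RX$. We take the least such $T$ and call the sign the *type* of $z$. Let $\omega$ be the symplectic form, with $dp=\omega(\cdot,X)$. Let $dy$ be the Liouville measure on $T_z\Sigma$, that is, Lebesgue measure divided by $dp_z$.

**Theorem 3.** *Let $d\ge2$ and $z\in\Sigma_+$, and fix $a$. If $z$ is resonant, put*
$$\theta_h=h^{-1}\oint\xi\cdot dx+\alpha+aT,$$
*where the integral runs along the orbit for time $T$ and $\alpha$ is a constant of the orbit, defined in §5.*

*(a) If $z$ is not resonant, then $\mathcal E_h^*(z)=o(h^{(2-d)/3})$.*

*(b) If $z$ has type $+$, the same holds as $h\to0$ with $\theta_h$ bounded away from $2\pi\mathbb Z$. This restriction cannot be dropped.*

*(c) If $z$ has type $-$, then as $h\to0$ with $\theta_h$ bounded away from $\pi\mathbb Z$,*
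$$\mathcal E_h(z,v)=h^{(2-d)/3}\big(\operatorname{sgn}(\sin\theta_h)\,\mathcal B(v)+o(1)\big)$$
*uniformly in $|v|\le C_0$. Here*
$$\mathcal B(v)=\frac{\pi^{1-d}}{2T}\int_{T_z\Sigma}e^{i\mathcal C(y)+2i\omega(v,y)}\,dy$$
*is an oscillatory integral, $\mathcal C$ is a real cubic form with $\partial_X\mathcal C(y)=p''(y,y)$, and $\mathcal B\not\equiv0$.*

**Corollary 4.** *Let $d\ge2$ and $p=\frac12\sum\Omega_j(x_j^2+\xi_j^2)$, with $\Omega_1=1$ and $E=\frac12$. Let $z$ be the point with $x_1=1$ and all other coordinates zero.*

*(a) If $\Omega_2=\dots=\Omega_d=\frac12$, then $z$ has type $-$ and*
$$\mathcal B(uz)=2^{d-2}\int_0^\infty \mathrm{Ai}(2u+s)\frac{s^{d-2}}{(d-2)!}\,ds .$$
*For $d=2$, both $0$ and $2\mathcal A_1(u)$ are subsequential limits of $W_{h,0}(z+\varepsilon^2uz)$. For $d\ge3$, $W_{h,0}(z)$ is unbounded above and below. If $2a\notin\mathbb Z$, then $|W_{h,a}(z)-W_{h,-a}(z)|\ge ch^{(2-d)/3}$ along a sequence.*

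*(b) For a residual set of $(\Omega_2,\dots,\Omega_d)$, we have $|W_{h,0}(z)-\frac13|>h^{(2-d)/3}/\log(1/h)$ along a sequence.*

These oscillators are linearly symplectically equivalent to Schrödinger Hamiltonians with $V=\frac12\sum\Omega_j^2x_j^2$. So part (a) disproves pointwise universality for Schrödinger operators. It also shows that the conjecture of [HZ3] fails even in order of magnitude.

All results concern bounded $v$. The examples in Theorem 2(b) are pseudodifferential operators; we do not claim optimality for $2<q<\infty$ among Schrödinger operators.

The main new tool is Lemma 2, which bounds the Wigner function of each eigenstate by a positive local mass. It replaces positivity in the Tauberian argument. The separation of short and long times follows the classical scheme of [DG, SV]. The midpoint rule for the symbol of the propagator is taken from [Be, HZ3].

## 2. Short times and the proof of Theorem 1

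We use the standard semiclassical calculus [DS, Zw], including two facts from [DS, Chapters 8–10].

- If $g$ is smooth and constant near $+\infty$, then $\sigma(g(P))=g\circ p+O(h)$ in $S(1)$. The error is locally $O(h^\infty)$ away from $p^{-1}(\operatorname{supp}g')$.
- $P$ has $O(h^{-d})$ eigenvalues in a bounded interval, and $O(h^{1-d})$ in any interval of length $h$ near $E$.

Our convention is $\omega((x,\xi),(x',\xi'))=\xi\cdot x'-x\cdot\xi'$. Let $D_h(w)=\mathrm{Op}_h(e^{i\omega(w,\cdot)/h})$ be the translation by $w$. Let $R_0u(x)=u(-x)$, and let $R_z=D_h(2z)R_0$ be the reflection at $z$. The Grossmann–Royer formula [Ro] and Plancherel's formula read
$$\sigma(F)(z)=2^d\,\mathrm{Tr}(FR_z),\qquad \|\sigma(F)\|_{L^2}^2=(2\pi h)^d\|F\|_{HS}^2.\tag{1}$$

Put $Z=(P-E)/h-a$ and $U(t)=e^{-itZ}$. Let $\psi_j$ be an orthonormal eigenbasis, with $Z\psi_j=\lambda_j\psi_j$. Fix $\chi\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ on $[\min p-1,E+1]$, and write
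$$F_f=\chi(P)f(Z),\qquad \hat f(t)=\int f(\lambda)e^{it\lambda}\,d\lambda .$$
Call a Borel function $f$ *rapidly decaying* if $f=O(\langle\lambda\rangle^{-N})$ for all $N$. For such $f$, the eigenvalues with $|\lambda_j|>1/\varepsilon$ contribute $O(h^\infty)$ to $F_f$ in trace norm. Also $F_f=f(Z)+O(h^\infty)$ in operator norm.

Fix $t_0\in(0,1]$ so small that Lemma 1 below holds and, for $w$ near $\Sigma$,
$$|\Phi^tw-\Phi^{t'}w|\ge c|t-t'|\qquad\text{if }|t-t'|\le2t_0.\tag{2}$$
Choose a real even $\rho$ with $\hat\rho\in C_c^\infty(-1,1)$ and $\hat\rho=1$ near $0$. For $L\ge t_0$ put
$$H_L(\lambda)=\int_{L\lambda}^\infty\rho=\frac12+\mathrm{p.v.}\!\int\hat\rho(t/L)e^{-it\lambda}\frac{dt}{2\pi it},$$
$$\Delta_L=1_{(-\infty,0]}-H_L,\qquad f_L=H_L-H_{t_0}.$$
Then
$$\Delta_{t_0}=f_L+\Delta_L,\qquad |\Delta_L(\lambda)|\le C_N\langle L\lambda\rangle^{-N},\qquad \hat f_L(t)=\frac{\hat\rho(t/L)-\hat\rho(t/t_0)}{it}.\tag{3}$$

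**Lemma 1.** *Let $\kappa\ne0$ on the compact set $K\subset\Sigma$, and let $t_0$ be small. Then, uniformly for $z\in K$ and $|v|\le C_0$,*
$$\mathcal E_h(z,v)=\sigma(F_{\Delta_{t_0}})(z+\varepsilon^2v)+O(h^{1/2}).$$

*Proof.* For small $t$, the kernel of $e^{-itP/h}\chi(P)$ is
$$(2\pi h)^{-d}\int e^{i(\phi(t,x,\eta)-x'\cdot\eta)/h}\,b\,d\eta ,$$
modulo an operator that is $O(h^\infty)$ in trace norm together with its $t$-derivatives [DS, Chapter 10]. Here $b$ is a compactly supported symbol, $\partial_t\phi+p(x,\partial_x\phi)=0$, and $\phi|_{t=0}=x\cdot\eta$.

The Weyl symbol at $z'=(x,\xi)$ is an integral in $(s,\eta)$ with phase
$$\phi(t,x+\tfrac s2,\eta)-(x-\tfrac s2)\cdot\eta-s\cdot\xi.$$
At $t=0$ this phase is $s\cdot(\eta-\xi)$. So for small $t$ there is exactly one critical point, and it is nondegenerate. Its equations say that $z'=\frac12(w+\Phi^tw)$, where $w=(\partial_\eta\phi,\eta)$. Stationary phase gives
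$$\sigma\big(e^{-itP/h}\chi(P)\big)(z')=A(t)e^{-i\Psi(t)/h},\qquad\Psi(0)=0,\quad\Psi'(t)=p(w),$$
and all derivatives of $A$ are bounded uniformly in $h$.

Near $\Sigma$, the symbols of $\chi(P)$ and $P\chi(P)$ are $1$ and $p$ modulo $O(h^\infty)$. Hence $A(0)=1+O(h^\infty)$ and $A'(0)=O(h^\infty)$.

Put $w_s=\Phi^sw$. Then $z'=w_{t/2}+\frac{t^2}8\ddot w_{t/2}+O(t^4)$. Differentiating $p(w_s)=\text{const}$ twice gives $dp(\ddot w)=-\kappa$. Therefore $p(w)=p(z')+\kappa(z')t^2/8+O(t^4)$, and
$$\Psi(t)=tp(z')+\kappa(z')t^3/24+O(t^5).$$

Take $z'=z+\varepsilon^2v$ and $t=\varepsilon\tau$. Then
$$\sigma(F_{H_{t_0}})(z')=\frac{A(0)}2+\mathrm{p.v.}\!\int\hat\rho(\varepsilon\tau/t_0)A(\varepsilon\tau)e^{-i\vartheta(\tau)}\frac{d\tau}{2\pi i\tau},$$
where
$$\vartheta(\tau)=u\tau+\kappa(z')\tau^3/24+O(\varepsilon^2|\tau|^5),\qquad u=dp_z(v)-a\varepsilon+O(\varepsilon^2).$$

Cut smoothly at $|\tau|\sim\varepsilon^{-1/10}$. In the outer region, $|\vartheta'|\ge c\tau^2$ and $\vartheta^{(k)}=O(|\tau|^{3-k})$ if $t_0$ is small. Integration by parts shows that this region contributes $O(h^\infty)$. The same is true for the integral defining $\mathcal A_{\kappa(z')}(u)$.

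In the inner region, replacing $A$ by $1$ and dropping the quintic remainder costs $O(\varepsilon^2\varepsilon^{-5/10})=O(h^{1/2})$. Finally, $\mathcal A_\kappa(u)$ is smooth in $(\kappa,u)$ for $\kappa\neq0$. ∎

**Proof of Theorem 1.** (a) The eigenvalue count gives $\|F_{\Delta_{t_0}}\|_{HS}^2\le Ch^{1-d}$. By (1), $\|\sigma(F_{\Delta_{t_0}})\|^2_{L^2}\le Ch$. For any $u\in L^2$, Fubini's theorem gives
$$\int_K\int_{|v|\le C_0}|u(z+\varepsilon^2v)|^2\,dv\,dS\le C\varepsilon^{-2}\|u\|_{L^2}^2.$$
Now apply Lemma 1.

(b) When $d=1$, each unit interval in $[-1/\varepsilon,1/\varepsilon]$ contains $O(1)$ of the $\lambda_j$. By Lemma 1 and (1), it suffices to show that $\langle R_{z_h}\psi,\psi\rangle\to0$ whenever $z_h\to z$ and $\psi=\psi_h$ is a normalized eigenfunction whose energy tends to $E$.

Pass to a subsequence along which $\psi$ has a semiclassical measure. This is an invariant probability measure on $\Sigma$, so it is absolutely continuous with respect to length. The measure of $R_{z_h}\psi$ is its reflection in $z$. By hypothesis the two measures are mutually singular. Hence a real $b\in C_c^\infty$ can be chosen to make the limit of the right side of
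$$|\langle R_{z_h}\psi,\psi\rangle|\le\|(1-\mathrm{Op}_h(b))\psi\|+\|\mathrm{Op}_h(b)R_{z_h}\psi\|$$
arbitrarily small. ∎

## 3. A positive majorant

For $g\in\mathcal S(\mathbb R^d)$ put $g^w=D_h(w)[h^{-d/4}g(\cdot/\sqrt h)]$. Let $\varphi(x)=\pi^{-d/4}e^{-|x|^2/2}$. The map $\mathcal Tu(w)=\langle u,\varphi^w\rangle$ is an isometry into $L^2(dw/(2\pi h)^d)$. For a bounded function $b$, the Weyl symbol of $\mathcal T^*b\mathcal T$ is the convolution of $b$ with $(\pi h)^{-d}e^{-|w|^2/h}$.

Let $\beta(y)=\langle y\rangle^{-10d}$. For $z\in\Sigma$ put
$$\beta_z(w)=\beta\Big(\frac{w-z}\varepsilon\Big),\qquad\Lambda_z=\mathcal T^*\beta_z\mathcal T,\qquad \nu_z=\varepsilon^{d-2}\sum_{|\lambda_j|\le1/\varepsilon}\|\beta_z\mathcal T\psi_j\|^2\,\delta_{\lambda_j}.$$
Thus $\nu_z$ is a positive measure, and $\|\Lambda_zu\|\le\|\beta_z\mathcal Tu\|$.

Write $\mathrm{Op}^z(b)=\mathrm{Op}_h\big(b((\cdot-z)/\varepsilon)\big)$. This is a Weyl calculus in $y=(w-z)/\varepsilon$ with Planck constant $h/\varepsilon^2=\varepsilon$. Conjugation by $R_z$ replaces $b(y)$ by $b(-y)$. We use the weight $m(y)=\min(\langle y\rangle,\varepsilon^{-1})$, which is an order function uniformly in $\varepsilon$. The first-order Taylor remainder in the composition formula gives
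$$\nabla b_1\in S(m_1),\ \nabla b_2\in S(m_2)\quad\Longrightarrow\quad b_1\#b_2-b_1b_2\in\varepsilon S(m_1m_2).\tag{4}$$
From now on $\zeta$ denotes a smooth compactly supported cutoff, with values in $[0,1]$ and equal to $1$ near $0$.

**Lemma 2.** *Let $K\subset\Sigma_+$ be compact and $z\in K$. Suppose $|z'-z|\le C\varepsilon$ and $\operatorname{dist}(z',K)\le C\varepsilon^2$. Let $b$ range over a bounded subset of $S(m^k)$, with $k\ge0$.*

*There are symbols $b_0,\dots,b_n$, bounded in $S(\beta)$ and with $n=n(k,d)$, such that for all $j$ with $|\lambda_j|\le1/\varepsilon$,*
$$\langle\mathrm{Op}^{z'}(b)R_{z'}\psi_j,\psi_j\rangle=\sum_{i=0}^n\mu_j^{\,i}\,\big\langle\mathrm{Op}^{z'}(b_i)R_{z'}\Lambda_z\psi_j,\Lambda_z\psi_j\big\rangle+O(\varepsilon^{10d}).$$
*The numbers $\mu_j=O(1)$ do not depend on $z$, $z'$ or $b$. Consequently, for rapidly decaying $f$,*
$$\big|\mathrm{Tr}\big(F_f\,\mathrm{Op}^{z'}(b)R_{z'}\big)\big|\le C\varepsilon^{2-d}\int|f|\,d\nu_z+O(h).\tag{5}$$

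*Proof.* **Step 1: an elliptic even symbol.** Choose a smooth real function $s$ that equals $t-E$ near $t=E$, vanishes nowhere else, and is constant near $+\infty$. Put $g=s+As^2$. We claim that for a large constant $A$,
$$g(p(z+w))+g(p(z-w))\ge c\min(|w|^2,1)\qquad(z\in K,\ w\in\mathbb R^{2d}).\tag{6}$$

The left side increases with $A$. For fixed $A=A_0$ it equals
$$p''(w,w)+2A_0\,dp(w)^2+O(|w|^3).$$
This quadratic form is positive definite for large $A_0$. So (6) holds for $|w|\le r_0$ and all $A\ge A_0$. For $|w|\ge r_0$, the sum $s(p(z+w))^2+s(p(z-w))^2$ has a positive lower bound, because $\Sigma\cap(2z-\Sigma)=\{z\}$. Increasing $A$ proves (6).

Write $R=R_{z'}$ and $\mathrm{Op}=\mathrm{Op}^{z'}$. Let $G=\varepsilon^{-2}g(P)=\mathrm{Op}(l)$. Then $G\psi_j=\mu_j\psi_j$, and $\mu_j=O(1)$ for $|\lambda_j|\le1/\varepsilon$. We have $l=O(\varepsilon^{-2})$ and $\nabla l=O(\varepsilon^{-1})$, and all higher derivatives of $l$ are bounded.

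Put $e(y)=l(y)+l(-y)+C_1$. This symbol is even and $e(0)=O(1)$, so $e\in S(m^2)$ and $\nabla e\in S(m)$. The function $g\circ p$ is Lipschitz and $\operatorname{dist}(z',K)=O(\varepsilon^2)$. Hence (6) gives $e\ge cm^2$ for a large constant $C_1$.

**Step 2: lowering the order.** Let $B'=\mathrm{Op}(b/e)$, where $b/e\in S(m^{k-2})$. Since $G+RGR=\mathrm{Op}(e)-C_1$,
$$GB'R+B'RG=\big([G,B']+B'\,\mathrm{Op}(e)-C_1B'\big)R.$$
By (4) and $\varepsilon m\le1$, the right side equals $(\mathrm{Op}(b)-B'')R$, where $B''$ has symbol in $S(m^{k-2})$. Therefore
$$\langle\mathrm{Op}(b)R\psi_j,\psi_j\rangle=2\mu_j\langle B'R\psi_j,\psi_j\rangle+\langle B''R\psi_j,\psi_j\rangle.$$
Iterate until all symbols lie in $S(m^{-30d})$, and then multiply them by $\zeta(\varepsilon y)$. This changes them by $O(\varepsilon^{30d})$ in $S(1)$ and places them in $S(\beta^3)$.

**Step 3: factorization.** The $\mathrm{Op}$-symbol of $\Lambda_z$ is a bounded translate of $\beta$, convolved with a Gaussian of width $\sqrt\varepsilon$. It is elliptic in $S(\beta)$. So $\Lambda_z$ has a two-sided parametrix $\Lambda'$ with symbol in $S(\beta^{-1})$. If $B$ has symbol in $S(\beta^3)$, then in operator norm
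$$BR=\Lambda_z\big(\Lambda'B\,R\Lambda'R\big)R\,\Lambda_z+O(\varepsilon^\infty).$$
The operator in parentheses has symbol in $S(\beta)$. This proves the identity. Inequality (5) follows from $L^2$-boundedness, by summing over $O(h^{-d})$ eigenvalues. ∎

## 4. Upper bounds

We use the propagation theorem for coherent states [CR]. Uniformly for bounded $(t,w)$ and for every $N$, with $w_t=\Phi^tw$,
$$U(t)\varphi^w=e^{iat+iS_0(t,w)/h}\Big(\mathcal M_{t,w}\varphi+\sum_{1\le k<N}h^{k/2}g_{k,t,w}\Big)^{w_t}+O_{L^2}(h^{N/2}).\tag{7}$$
Here
$$S_0(t,w)=\int_0^t\big(\tfrac12\omega(w_s,\dot w_s)-p(w)+E\big)\,ds,$$
and the $g_{k,t,w}$ are bounded in $\mathcal S$. The metaplectic operator $\mathcal M_{t,w}$ is the propagator, with Planck constant $1$, of the quadratic Hamiltonian $\frac12p''(w_t)$. It quantizes $d\Phi^t(w)$. We also have
$$\langle g_1^w,g_2^{w'}\rangle=e^{-i\omega(w',w)/2h}\Big\langle D_1\Big(\frac{w-w'}{\sqrt h}\Big)g_1,g_2\Big\rangle.\tag{8}$$
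So, for $g$ in a bounded subset of $\mathcal S$,
$$|\langle U(t)\varphi^w,g^{w'}\rangle|\le C_N\Big(\Big\langle\frac{\Phi^tw-w'}{\sqrt h}\Big\rangle^{-N}+h^N\Big).\tag{9}$$

Fix $f_0\ge1_{[-1,1]}$ with $\hat f_0\in C_c^\infty(-1,1)$. Let $\Pi_J$ be the spectral projection of $Z$ for $J\cap[-1/\varepsilon,1/\varepsilon]$.

**Lemma 3.** *Let $L\ge t_0$, and let $K'\subset\Sigma$ be a compact set containing no point of period $\le L$. There is $r_0>0$ such that, for small $h$, all $z\in K'$, and all intervals $J$ of length $\le1/L$,*
$$\|\Pi_J\varphi^w\|^2\le\frac{C\sqrt h}{L}\Big\langle\frac{p(w)-E}{\sqrt h}\Big\rangle^{-2}\qquad(|w-z|\le r_0),\tag{10}$$
$$\nu_z(J)\le C/L,\qquad\|\Lambda_z\Pi_J\|^2\le C\varepsilon.\tag{11}$$
*The constant $C$ is independent of $L$ and $K'$. With $L=t_0$, these bounds hold for all $z\in\Sigma$ and all unit intervals.*

*Proof.* Pick $\lambda_*\in J$ and let $f(\lambda)=f_0(L(\lambda-\lambda_*))$. Then $f\ge1_J$ and $|\hat f|\le C/L$, and $\hat f$ is supported in $[-L,L]$.

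Let $Y=(P-p(w))/\sqrt h$. By Taylor's formula, $(1+Y^2)\varphi^w=g^w$ with $g$ bounded in $\mathcal S$. Insert (9) into $f(Z)=\frac1{2\pi}\int\hat f(t)U(t)\,dt$. The times $t_0\le|t|\le L$ contribute $O(h^\infty)$ if $r_0$ is small. For $|t|\le t_0$ use (2). The result is
$$\langle f(Z)\varphi^w,(1+Y^2)\varphi^w\rangle\le C\sqrt h/L.$$
On the range of $\Pi_J$ we have $|P-E|\le C\varepsilon^2\le\sqrt h$. So $1+Y^2\ge c\langle(p(w)-E)/\sqrt h\rangle^2$ there, and (10) follows.

In both bounds of (11), the region $|w-z|>r_0$ is negligible, because $\beta_z=O(\varepsilon^{10d})$ there. Multiply (10) by $\beta_z$ and integrate over the remaining ball, using $p-E$ as one coordinate. This gives
$$\varepsilon^{d-2}\int\beta_z(w)\|\Pi_J\varphi^w\|^2\frac{dw}{(2\pi h)^d}\le\frac CL\,\varepsilon^{d-2}h^{-d}\,h\,\varepsilon^{2d-1}=\frac CL.\tag{12}$$
Since $\beta_z^2\le\beta_z$, we get $\nu_z(J)\le C/L$.

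For the last bound we may take $L=t_0$ and restrict $\beta_z$ to the ball. We have
$$\|\beta_z\mathcal T\Pi_J\|^2\le\|\beta_z\mathcal Tf(Z)\mathcal T^*\beta_z\|.$$
The operator on the right has the Hermitian kernel $\beta_z(w)\beta_z(w')\langle f(Z)\varphi^{w'},\varphi^w\rangle$. The weight $\beta_z$ varies on the scale $\varepsilon\ge\sqrt h$. So (9), Schur's test and (2) bound the norm by
$$C\sup_{w'}\int_{|t|\le t_0}\beta_z(\Phi^tw')\,dt+O(h^\infty)\le C\varepsilon.\qquad∎$$

For a continuous function $u$, write $u^*(z)=\sup_{|v|\le C_0}|u(z+\varepsilon^2v)|$.

**Lemma 4.** *Let $K'\subset K\subset\Sigma_+$ be compact, and let $f$ be rapidly decaying. With $C$ independent of $K'$ and $f$,*
$$\|\sigma(F_f)^*\|_{L^2(K')}\le C\varepsilon\,(|K'|+o(1))^{1/2}\sum_{k\in\mathbb Z}\sup_{z\in K'}\Big(\int_{[k,k+1)}|f|^2d\nu_z\Big)^{1/2}+O(h).$$

*Proof.* By the triangle inequality it suffices to treat $F=f(Z)\Pi_J$ for each $J=[k,k+1)$, with an additive error $O(\varepsilon^{7d})$.

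Take a maximal $\varepsilon$-separated subset of $K'$. It has at most $C\varepsilon^{1-2d}(|K'|+o(1))$ points. Fix one of them, $z$. Take a maximal $\varepsilon^2$-separated subset of $K'\cap B(z,\varepsilon)$. In the closed ball of radius $(C_0+1)\varepsilon^2$ about each of its points, choose a point $z_l$ that maximizes $|\sigma(F)|$. Every ball of radius $\varepsilon^2$ contains $O(1)$ of the $z_l$, and
$$\int_{K'\cap B(z,\varepsilon)}|\sigma(F)^*|^2\,dS\le C\varepsilon^{4d-2}\sum_l|\sigma(F)(z_l)|^2.\tag{13}$$

Lemma 2 with $b=1$ gives
$$\sigma(F)(z_l)=2^d\sum_i\mathrm{Tr}(Y_iA_{i,l})+O(\varepsilon^{7d}),\qquad Y_i=\Lambda_zFG^i\Lambda_z,\quad A_{i,l}=B_{i,l}R_{z_l}.$$
Since $|z_l-z|\le C\varepsilon$, the operators $B_{i,l}$ have $\mathrm{Op}^z$-symbols bounded in $S(\beta)$. By (11),
$$\|Y_i\|_{HS}^2\le C\|\Lambda_z\Pi_J\|^2\,\|F\Lambda_z\|^2_{HS}\le C\varepsilon^{3-d}\int_J|f|^2d\nu_z.$$

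The product $R_{z_l}R_{z_{l'}}$ is a unimodular multiple of $D_h(2z_l-2z_{l'})$. Let $b\in S(\beta^2)$ be the $\mathrm{Op}^z$-symbol of $B_{i,l'}^*B_{i,l}$. Then
$$|\mathrm{Tr}(A_{i,l}A_{i,l'}^*)|=(2\pi\varepsilon)^{-d}\Big|\int b(y)e^{2i\omega(z_l-z_{l'},y)/\varepsilon^2}dy\Big|\le C\varepsilon^{-d}\Big\langle\frac{z_l-z_{l'}}{\varepsilon^2}\Big\rangle^{-2d-1}.$$
Schur's test for this Gram matrix gives $\sum_l|\mathrm{Tr}(Y_iA_{i,l})|^2\le C\varepsilon^{-d}\|Y_i\|^2_{HS}$.

Up to the additive error, (13) is therefore at most $C\varepsilon^{2d+1}\int_J|f|^2d\nu_z$. Summing over $z$ proves the lemma. ∎

**Proof of Theorem 2(a).** Use Lemma 1, and the bound $\nu_z(J)\le C$ for unit intervals. Inequality (5), with $b=1$ and $f=\Delta_{t_0}$, gives $\|\mathcal E_h^*\|_{L^\infty(K)}\le C\varepsilon^{2-d}$. Lemma 4 gives $\|\mathcal E_h^*\|_{L^2(K)}\le C\varepsilon$. Hölder's inequality gives the remaining exponents. ∎

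**Proof of Theorem 2(c).** Fix $L\ge1$. The points of $K$ of period $\le L$ form a compact null set. Write $K=K_1\cup K_2$ with both sets compact, $|K_1|\le1/L$, and no such point in $K_2$.

By Lemmas 3 and 4, the norms $\|\sigma(F_{\Delta_{t_0}})^*\|_{L^2(K_1)}$ and $\|\sigma(F_{\Delta_L})^*\|_{L^2(K_2)}$ are at most $C\varepsilon L^{-1/2}$ for small $h$. By (3), it remains to bound $\sigma(F_{f_L})(z')$ for $z'$ within $C_0\varepsilon^2$ of $K_2$.

Let $b(y)=\zeta(\varepsilon y)$. The symbol $\varepsilon^{-d}(1-b)$ is bounded in $S(m^d)$, so (5) gives
$$\mathrm{Tr}\big(F_{f_L}\mathrm{Op}^{z'}(1-b)R_{z'}\big)=O(\varepsilon^2).$$
The operator $\mathrm{Op}^{z'}(b)R_{z'}$ is microlocalized on both sides in a ball about $z'$, and this ball is small if $\operatorname{supp}\zeta$ is small. For $t\in\operatorname{supp}\hat f_L\subset[-L,L]\setminus\{0\}$, the map $\Phi^t$ moves the ball off itself. By Egorov's theorem, $\mathrm{Tr}(F_{f_L}\mathrm{Op}^{z'}(b)R_{z'})=O(h^\infty)$.

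Hence $\limsup\varepsilon^{-1}\|\mathcal E_h^*\|_{L^2(K)}\le CL^{-1/2}$ for every $L$. The formula for windows follows by Taylor expansion of $\mathcal A_\kappa$. ∎

## 5. Periodic orbits

Let $d\ge2$, and fix $z\in\Sigma_+$ and $a$. The Weyl calculus is covariant under affine symplectic maps. So we may assume that $z=0$ and $X(0)=\partial_{x_1}$, and hence $dp_0=d\xi_1$. In this section $X$ means $X(0)$. Put $n=\partial_{\xi_1}$, and let $V$ be the space of the remaining $2d-2$ coordinates.

If $0$ has type $-$, the $(-1)$-eigenspace of $d\Phi^T$ in $T_0\Sigma$ is a symplectic subspace complementary to $\mathbb RX$. In that case we choose the coordinates so that this eigenspace is $V$.

For $b\in C_c^\infty(\mathbb R^{2d})$, $\hat f\in C_c^\infty(\mathbb R)$ and $\varsigma=\pm1$, put
$$I_\varsigma(f,b)=\varepsilon^{d-2}\int b(w/\varepsilon)\,\langle f(Z)\varphi^w,\varphi^{\varsigma w}\rangle\frac{dw}{(2\pi h)^d}.$$

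**Lemma 5.** *If $0$ is not resonant, then $I_-\to0$ and $I_+\to(2\pi)^{-d}\hat f(0)\int_{T_0\Sigma}b\,dy$. If $0$ is resonant of type $\varsigma_0$, then*
$$I_\varsigma(f,b)=(2\pi)^{-d}\sum_{k\in\mathbb Z:\ \varsigma_0^k=\varsigma}\hat f(kT)\,e^{ik\theta_h}\int_{T_0\Sigma}b\,e^{i\mathcal C_k}dy+o(1),$$
*where the $\mathcal C_k$ are real cubic forms. Put $\mathcal C=\mathcal C_1$.*

- *For type $+$, we have $\mathcal C_k=k\mathcal C$.*
- *For type $-$, we have $\mathcal C_k=0$ for even $k$, $\mathcal C_k=\mathcal C$ for odd $k$, and $\partial_X\mathcal C(y)=p''(y,y)$.*

*The convergence is uniform for $b$ in compact families.*

*Proof.* **Step 1: reduction.** Write $w=\varepsilon y+\sqrt h\,\eta n$ with $y\in T_0\Sigma$. Then
$$I_\varsigma=(2\pi)^{-d}\iint b(y+\sqrt\varepsilon\,\eta n)\,J_h(y,\eta)\,dy\,d\eta,\qquad J_h=h^{-1/2}\langle f(Z)\varphi^w,\varphi^{\varsigma w}\rangle.$$
On the support of the integrand, $y$ is bounded and $p(\pm w)-E=\pm\sqrt h\,\eta+O(\varepsilon^2)$. So (10) and Cauchy–Schwarz give $|J_h|\le C\langle\eta\rangle^{-2}$. By dominated convergence, it suffices to find the asymptotics of $J_h$ for almost every fixed $(y,\eta)$.

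By (9) and a partition of unity, we may assume that $\hat f$ is supported near one time $t_*$ with $\Phi^{t_*}0=0$. Let $M=d\Phi^{t_*}(0)$. For $t=t_*+\varepsilon s$ with $s$ bounded,
$$\Phi^tw-\varsigma w=\varepsilon\big(sX+(M-\varsigma)y\big)+o(\varepsilon).$$
If $(M-\varsigma)y\notin\mathbb RX$, this and (2) give $|\Phi^tw-\varsigma w|\ge c\varepsilon$ on $\operatorname{supp}\hat f$, and so $J_h\to0$. That is the case for almost every $y$, unless $M$ induces $\varsigma I$ on $T_0\Sigma/\mathbb RX$.

We are left with $t_*=kT$ and $\varsigma=\varsigma_0^k$. In the nonresonant case only $k=0$ and $\varsigma=1$ remain. We then have $My=\varsigma y-\ell(y)X$ on $T_0\Sigma$, for a linear form $\ell$.

**Step 2: the metaplectic operator.** The map $M$ fixes $X$ and preserves $\xi_1$. So $Mn=n+sX+y_0$ for some $s\in\mathbb R$ and $y_0\in V$. For type $-$ we have $y_0=0$, because $M$ preserves the symplectic complement of $V$.

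Being symplectic, $M$ is determined by $(s,y_0,\varsigma)$. It is the time-one map of the Hamiltonian $\frac s2\xi_1^2+\xi_1\omega(\cdot,y_0)$, composed with $-I$ on $V$ if $\varsigma=-1$. Hence $\mathcal M_{kT,0}$ is a unimodular constant times the time-one propagator of this Hamiltonian, composed with the parity operator on $V$ if $\varsigma=-1$.

Define $e^{i\alpha}$ to be this constant for $k=1$. Since $\mathcal M_{kT,0}=\mathcal M_{T,0}^k$, the constant is $e^{ik\alpha}$ in general. Write $\varphi=\varphi_1\otimes\varphi_V$. After Fourier transformation in $x_1$,
$$(\mathcal M_{kT,0}\varphi)(\xi_1)=e^{ik\alpha}e^{-is\xi_1^2/2}\,\varphi_1(\xi_1)\,D_1(\xi_1y_0)\varphi_V.\tag{14}$$

**Step 3: the phase.** By (7) and (8),
$$\langle U(t)\varphi^w,\varphi^{\varsigma w}\rangle=e^{iat+iS/h}\Big\langle D_1\Big(\frac{w_t-\varsigma w}{\sqrt h}\Big)\mathcal M_{t,w}\varphi,\varphi\Big\rangle+O(\sqrt h),$$
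where $S=S_0-\frac\varsigma2\omega(w,w_t)$. The first variation of the action is
$$dS_0=\tfrac12\omega(w_t,dw_t)-\tfrac12\omega(w,dw)-(p(w)-E)\,dt.$$
Therefore
$$dS=\tfrac12\omega\big(w_t-\varsigma w,\ d(w_t+\varsigma w)\big)-(p(w)-E)\,dt.\tag{15}$$

So $(t_*,0)$ is a critical point of $S$, with critical value $k\oint\xi\cdot dx$. Both $w_t-\varsigma w$ and $p(w)-E$ have zero derivative in the directions $(\ell(y),y)$, $y\in T_0\Sigma$. These directions therefore lie in the kernel of the Hessian of $S$. Let $\mathcal C_k(y)$ be the cubic Taylor term of $S$ evaluated at $(\ell(y),y)$.

Substitute $t=t_*+\varepsilon\ell(y)+\sqrt h\,(\tau-s\eta)$. For fixed $(y,\eta,\tau)$,
$$\frac{w_t-\varsigma w}{\sqrt h}\to\tau X+(1-\varsigma)\eta n+\eta y_0,\qquad\frac{S-S(t_*,0)}h\to\mathcal C_k(y)+S_2.$$
Here $S_2$ is the quadratic Taylor term of $S$ at $(\tau-s\eta,\eta n)$. From (15),
$$2S_2=\varsigma\,\omega(\tau X+\eta n+\eta y_0,\eta n)-\eta(\tau-s\eta)=s\eta^2-(1+\varsigma)\eta\tau .$$
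Dominated convergence in $\tau$ is justified by (2) and (9). It gives
$$J_h=\hat f(t_*)\,e^{iat_*+iS(t_*,0)/h+i\mathcal C_k(y)}\int e^{iS_2}\big\langle D_1(\tau X+(1-\varsigma)\eta n+\eta y_0)\mathcal M_{t_*,0}\varphi,\varphi\big\rangle\frac{d\tau}{2\pi}+o(1).$$

In the representation (14), the translation in this formula acts by
$$g(\xi_1)\mapsto e^{-i\tau(\xi_1-(1-\varsigma)\eta/2)}D_1(\eta y_0)\,g(\xi_1-(1-\varsigma)\eta).$$
The $\tau$-integral sets $\xi_1=-\varsigma\eta$, so (14) is evaluated at $-\eta$. The factors containing $s$ and $y_0$ then cancel, and the integral equals $e^{ik\alpha}\varphi_1(\eta)^2$. Since $\int\varphi_1^2=1$, the asserted formulas for $I_\varsigma$ follow.

**Step 4: the cubic forms.** Parametrize $\Sigma$ near $0$ by $w(y)=y+O(|y|^2)$, $y\in T_0\Sigma$. Define a quadratic map $Q_k$ by
$$\Phi^{kT+\ell(y)}w(y)=\varsigma w(y)+Q_k(y)+O(|y|^3).\tag{16}$$
By (15), $d\mathcal C_k(y)=\varsigma\,\omega(Q_k(y),\cdot)$ on $T_0\Sigma$. So $\mathcal C_k$ depends only on $Q_k$ modulo $\mathbb RX$.

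Let $\varpi$ be a local submersion of $\Sigma$ onto its space of orbits, with $\varpi(0)=0$. Let $\Gamma$ be the map induced on this space by $\Phi^T$. Write $\Gamma=\varsigma_0I+\Gamma_2+O(3)$ with $\Gamma_2$ quadratic. For type $+$ we have $\Gamma^k=I+k\Gamma_2+O(3)$. For type $-$ we have $\Gamma^2=I+O(3)$, because $\Gamma_2$ is even.

If $\varsigma=1$, then $Q_k$ takes values in $T_0\Sigma$. Applying $\varpi$ to (16) shows that $d\varpi(Q_k(y))$ is the quadratic term of $\Gamma^k$ at $d\varpi(y)$. This gives $\mathcal C_k=k\mathcal C$ for type $+$, and $\mathcal C_k=0$ for type $-$ and even $k$.

For type $-$ and odd $k$, compare (16) for $k$ and for $1$. The two points lie on $\Sigma$, and their images under $\varpi$ agree up to $O(|y|^3)$. Hence $Q_k-Q_1\in\mathbb RX$, and $\mathcal C_k=\mathcal C$.

Finally, for type $-$, both $w(y)$ and the point (16) with $k=1$ lie on $\Sigma$. Adding the Taylor expansions of $p-E$ at these two points gives $dp_0(Q_1(y))+p''(y,y)=0$. Thus $\partial_X\mathcal C=-\omega(Q_1,X)=p''(y,y)$. ∎

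**Proof of Theorem 3.** We use Lemma 1 and the splitting $\Delta_{t_0}=f_L+\Delta_L$. We first let $h\to0$, subject to the stated restriction on $\theta_h$, and then let $L\to\infty$.

*The term $\Delta_L$.* We claim that
$$\lim_{L\to\infty}\limsup_{h\to0}\nu_0([-1/L,1/L])=0.\tag{17}$$
Let $b=\beta^2\zeta(\cdot/r)$ with $r$ large. By (12), for $L\ge1$,
$$\nu_0([-1/L,1/L])\le C/r+I_+\big(f_0(L\,\cdot),b\big).$$
In the nonresonant case the last term is $O(1/L)+o(1)$ by Lemma 5.

In the resonant case, let $(T',\theta',\mathcal C')$ be $(T,\theta_h,\mathcal C)$ for type $+$, and $(2T,2\theta_h,0)$ for type $-$. Poisson summation gives
$$\sum_k\frac1L\hat f_0\Big(\frac{kT'}L\Big)e^{ik\vartheta}=\frac{2\pi}{T'}\sum_{j}f_0\Big(\frac{L(2\pi j-\vartheta)}{T'}\Big)\le C\big\langle L\operatorname{dist}(\vartheta,2\pi\mathbb Z)\big\rangle^{-2}.$$
By Lemma 5,
$$I_+\le C\int_{T_0\Sigma} b(y)\big\langle L\operatorname{dist}(\theta'+\mathcal C'(y),2\pi\mathbb Z)\big\rangle^{-2}dy+o(1).$$
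The nonzero level sets of a cubic form are null. So this integral decreases to $0$ as $L\to\infty$ whenever $\theta'\notin2\pi\mathbb Z$. By Dini's theorem, the convergence is uniform for $\theta'$ bounded away from $2\pi\mathbb Z$. This proves (17).

By (3) and (11),
$$\int|\Delta_L|\,d\nu_0\le C\nu_0([-L^{-1/2},L^{-1/2}])+C/L.$$
So (5) and (17) show that $\varepsilon^{d-2}\sigma(F_{\Delta_L})(\varepsilon^2v)$ vanishes in the double limit, uniformly in $|v|\le C_0$.

*The term $f_L$.* We have $R_{\varepsilon^2v}=\mathrm{Op}^0(e^{2i\omega(v,y)})R_0$. Let $b_r=\zeta(y/r)e^{2i\omega(v,y)}$. For small $h$, the difference $e^{2i\omega(v,y)}-b_r$ is $O(1/r)$ in $S(m)$. The $\mathrm{Op}^0$-symbol of $\mathcal T^*b_r(\cdot/\varepsilon)\mathcal T$ is $b_r+O(\varepsilon)$ in $S(1)$. Apply (5) to both differences, and use $R_0\varphi^w=\varphi^{-w}$. This gives
$$\varepsilon^{d-2}\sigma(F_{f_L})(\varepsilon^2v)=2^dI_-(f_L,b_r)+O(1/r)+o(1).$$

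In cases (a) and (b), Lemma 5 gives $I_-\to0$, which proves the estimates. The last sentence of (b) is proved in §6.

In case (c), Lemma 5 and (3) give
$$2^dI_-(f_L,b_r)=\pi^{-d}\sum_{k\text{ odd}}\frac{\hat\rho(kT/L)}{ikT}e^{ik\theta_h}\int_{T_0\Sigma}\zeta(y/r)\,e^{i\mathcal C(y)+2i\omega(v,y)}dy+o(1).$$
Since $\partial_X\mathcal C\ge c|y|^2$, integration by parts along $X$ shows that the integral converges as $r\to\infty$, locally uniformly in $v$. Up to a linear change of variable, the limit is the Fourier transform of $e^{i\mathcal C}$. So it is not identically zero.

The sum is the convolution of the square wave $\frac{\pi}{2T}\operatorname{sgn}\sin\theta$ with an approximate identity. As $L\to\infty$ it converges to this square wave, uniformly away from $\pi\mathbb Z$. This proves (c). ∎

**Proof of Corollary 4.** Suppose that, for some integer $k\ge1$, the numbers $2k\Omega_2,\dots,2k\Omega_d$ are odd integers. Then $z$ has type $-$ and $\oint\xi\cdot dx=T/2\neq0$. So $\theta_h$ takes every value modulo $2\pi$ for arbitrarily small $h$.

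Write $y=y_1X+(y_2,\dots,y_d)$, with $y_j\in\mathbb R^2$ for $j\ge2$. The form $\mathcal C$ is odd. It is also invariant under the symmetry that negates $y_2,\dots,y_d$. So it vanishes when $y_1=0$. Integrating $\partial_X\mathcal C=p''(y,y)$ gives
$$\mathcal C=y_1^3/3+y_1\sum_{j\ge2}\Omega_j|y_j|^2.$$
Integrating in $y_1$ and then using polar coordinates, we obtain
$$\mathcal B(uz)=\frac{\pi}{T\,\Omega_2\cdots\Omega_d}\int_0^\infty\mathrm{Ai}(2u+s)\frac{s^{d-2}}{(d-2)!}\,ds .$$
In particular $\mathcal B(0)>0$. Part (a) is the case $T=2\pi$. For its last assertion, choose $h$ so that the signs in Theorem 3(c) for $a$ and $-a$ differ. This is possible when $2a\notin\mathbb Z$.

For (b), let $\mathcal U_n$ be the set of frequencies for which there is $h<1/n$ such that $E$ is not an eigenvalue and the stated inequality holds. The Hermite eigenbasis does not depend on the frequencies, so $\mathcal U_n$ is open. By Theorem 3(c), it contains the dense set of frequencies just considered. Baire's theorem finishes the proof. ∎

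## 6. Optimality: proof of Theorem 2(b)

Let $p_0=|z|^2/2$ and $E=\frac12$, so that $\Sigma$ is the unit sphere in $\mathbb C^d$. Let $h=1/(2N+d)$. Then $E$ is an eigenvalue of $P_0=\mathrm{Op}_h(p_0)$, and all other eigenvalues are at distance at least $h$ from it. Let $\Pi$ be its eigenprojection.

We first find a projection $F_N\le\Pi$ with a large symbol. We then split the eigenvalue by a perturbation that is flat on $\Sigma$, so that the sharp cutoff selects the range of $F_N$.

**Step 1. There are orthogonal projections $F_N\le\Pi$ with $\|\sigma(F_N)\|_{L^q(\Sigma)}\ge ch^{\gamma(q)}$.**

We use two facts from [HZ1].

- In dimension $d'$, the $k$-th eigenprojection of the isotropic oscillator has symbol $2^{d'}(-1)^ke^{-|z|^2/h}L_k^{(d'-1)}(2|z|^2/h)$, where $L_k^{(d'-1)}$ is a Laguerre polynomial.
- If $d'=1$, $h(k+\frac12)\to\frac12$, and $|z|^2/2=h(k+\frac12)+\varepsilon^2u$ with $u$ bounded, this symbol is $2\varepsilon(\mathrm{Ai}(2u)+o(1))$.

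For $d=1$ we can therefore take $F_N=\Pi$. Assume $d\ge2$.

For $e\in\Sigma$, write $z=(z_1,z^\perp)\in\mathbb Ce\oplus e^\perp$. Let $\Pi_{e,k}\le\Pi$ be the tensor product of the $(N-k)$-th eigenprojection in $z_1$ and the $k$-th eigenprojection in $z^\perp$. Put
$$G_e=\sum_{0\le k\le1/\varepsilon}(-1)^k\Pi_{e,k},\qquad \mathcal O_e=\{z\in\Sigma:|z^\perp|\le\varepsilon^2/4\}.$$
The power series of the Laguerre polynomial gives $|L_k^{(d-2)}(x)/L_k^{(d-2)}(0)-1|\le e^{kx}-1$ for $x\ge0$. Also $L_k^{(d-2)}(0)=\binom{k+d-2}k$, and $\mathrm{Ai}>0$ on $[0,\infty)$. Hence
$$\sigma(G_e)\ge c\varepsilon\sum_{k\le1/\varepsilon}\binom{k+d-2}{k}\ge c\varepsilon^{2-d}\ \text{ on }\mathcal O_e,\qquad|\mathcal O_e|\ge c\varepsilon^{4(d-1)}.\tag{18}$$

The Bargmann transform identifies $\operatorname{Ran}\Pi$ with the homogeneous holomorphic polynomials of degree $N$, normed by a multiple of the $L^2(\Sigma)$ norm. The range of $\Pi_{e,k}$ consists of those of degree $k$ in $z^\perp$.

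Let $u\in\operatorname{Ran}G_e$ be a unit vector in $L^2(\Sigma)$. Under $|u|^2dS$, the law of $|z^\perp|^2$ is a mixture of the laws $\mathrm{Beta}(k+d-1,N-k+1)$ with $k\le1/\varepsilon$. For small $h$, its moment of order $j=\lfloor1/\varepsilon\rfloor$ is at most $(5\varepsilon^2)^j$. So $u$ has mass $O(h^\infty)$ outside $\{|z^\perp|^2\le10\varepsilon^2\}$.

These sets are preimages of balls of radius comparable to $\varepsilon$ in $\mathbb{CP}^{d-1}$. Choose a number of points $e$ comparable to $\varepsilon^{2-2d}$ for which they are disjoint. Then $G=\sum_e\pm G_e$ has norm at most $2$ for every choice of signs.

With independent random signs and $q<\infty$, Jensen's inequality and (18) give
$$\mathbb E\|\sigma(G)\|_{L^q(\Sigma)}^q\ge\sum_e\int_{\mathcal O_e}|\sigma(G_e)|^q\ge c\,\varepsilon^{(2-d)q+2(d-1)}=c\,h^{q\gamma(q)}.$$
Fix signs that attain this bound. For $q=\infty$, take a single $G=G_e$. Since
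$$G=\int_0^2(1_{G>s}-1_{G<-s})\,ds,$$
one of these spectral projections can serve as $F_N$.

**Step 2. The perturbation.** For $F\in\{0,F_N\}$ put
$$b_F=\sigma(\Pi-2F)\,\big(1-\zeta((p_0-E)/h^{5d})\big).$$
This real function vanishes near $\Sigma$.

Derivatives of a symbol are symbols of commutators with the position and momentum operators divided by $h$. So (1) gives $|\partial^\alpha\sigma(\Pi-2F)|\le C_\alpha h^{1-d-|\alpha|}$. With Plancherel's formula, this yields
$$\|b_F\|_{C^k}\le C_kh^{-5d(k+1)},\qquad\|b_F\|_{L^2}\le C,\qquad\|\mathrm{Op}_h(b_F)-(\Pi-2F)\|\le Ch^{d+1}.\tag{19}$$

We set
$$p=p_0+\sum_{n\ge20d}h_n^n\,b_n,$$
where $h_n=1/(2N_n+d)$ decreases rapidly and $b_n$ is one of the two functions $b_F$ for $h=h_n$. The choices are made inductively below.

By (19), the series converges with all derivatives bounded, is small in $C^2$, and vanishes to infinite order on $\Sigma$. Thus $p$ and all its partial sums are strongly convex, satisfy our hypotheses, and have $\Sigma$ as their level set at $E$. By the $L^2$ bound in (19), we may also require that the terms after the $n$-th contribute at most $h_n^{n+d+1}$ to $\mathrm{Op}_{h_n}(p)$ in operator norm.

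We use the Davis–Kahan inequality [DK]. Let $\Pi_1$ be the spectral projection of a self-adjoint operator $A_1$ for an interval. Let $\Pi_2$ be that of $A_2$ for the complement of the $\delta$-neighbourhood of this interval. Then
$$\|\Pi_2\Pi_1\|\le\delta^{-1}\|(A_1-A_2)\Pi_1\|.$$

Suppose the terms before the $n$-th have been chosen. Let $P'$ be the quantization of that partial sum, and let $\Pi'=1_{|P'-E|\le h/2}$. The ranges of $\Pi$ and $\Pi'$ are microlocalized on $\Sigma$, and the symbols of $P'$ and $P_0$ agree near $\Sigma$. So $(P'-P_0)\Pi$ and $(P'-P_0)\Pi'$ are $O(h^\infty)$ as $N\to\infty$. By Davis–Kahan, $\Pi'=\Pi+O(h^\infty)$, and hence $(P'-E)\Pi'=O(h^\infty)$.

Choose an orthogonal projection $F'\le\Pi'$ with $F'=F+O(h^\infty)$, and put
$$P''=P'(1-\Pi')+E\Pi'+h^n(\Pi'-2F').$$
Take $h=h_n$ so small that all these $O(h^\infty)$ terms are at most $h^{n+d+1}$. Then $\|P-P''\|\le Ch^{n+d+1}$.

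The operator $P''$ has no spectrum in $(E-h^n,E+h^n)$, and $1_{P''\le E}=1_{P'<E-h/2}+F'$. A second use of Davis–Kahan gives
$$\|1_{P\le E}-1_{P'<E-h/2}-F\|\le Ch^{d+1}.$$
All three projections have rank $O(h^{-d})$. By (1), uniformly on phase space,
$$W_{h,0}=\sigma(1_{P'<E-h/2})+\sigma(F)+O(h).$$

The first term does not depend on $F$. By the triangle inequality, one of the two choices $F\in\{0,F_N\}$ gives
$$\|W_{h,0}-\tfrac13\|_{L^q(\Sigma)}\ge\tfrac12\|\sigma(F_N)\|_{L^q(\Sigma)}-Ch\ge ch^{\gamma(q)}.$$
Make this choice at each stage. Since $\mathcal A_\kappa(0)=\frac13$ for $\kappa>0$, Theorem 2(b) follows. ∎

For $d\ge2$, every point of $\Sigma$ in this example is resonant of type $+$. Repeat the construction with a single $G_e$, and with evaluation at the fixed point $e$ in place of the $L^q$ norm. It gives $|\mathcal E_h(e,0)|\ge ch^{(2-d)/3}$ along a sequence. This proves the last sentence of Theorem 3(b).
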